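\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip,hyperref}
\usepackage[indentafter]{titlesec}
\titleformat{name=\section}{}{\thetitle.}{0.8em}{\centering\scshape}
\titleformat{name=\subsection}[runin]{}{\thetitle.}{0.5em}{\bfseries}[.]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\ConjGeo}{\mathrm{ConjGeo}}
\newcommand{\start}{\mathrm{start}}
\newcommand{\yes}{\mathrm{yes}}
\newcommand{\no}{\mathrm{no}}
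\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{\large\textbf{On Uniform Subgroup Membership\\ in Finitely Presented Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen two theorems of Bodart by constructing:
\begin{itemize}[leftmargin=6mm]
\item A \emph{finitely presented} group with decidable Subgroup Membership and undecidable Uniform Subgroup Membership. It is torsion-free, residually finite, and solvable of derived length $3$, the least possible.
\item Finitely generated groups with a \emph{regular} language of conjugacy geodesics, decidable Word Problem, and Conjugacy Problem of any prescribed recursively enumerable degree.
\end{itemize}
\end{abstract}

Our main examples are groups of triangular matrices with entries in a bimodule. Let $R=\Z[t^{\pm1},(1+t)^{-1}]$ and $s=t(1+t)$. For $a\ge1$, the ring
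\[ D_a=(R\otimes_\Z R)\big/(s\otimes1-1\otimes s^a) \]
is an $R$-bimodule through its two tensor factors. Take a finite direct sum $V$ of such bimodules and a surjective additive map $\lambda\colon V\to\Z$. The sets
\[ K_r=\{v\in V\mid\lambda(vR)=0\},\qquad K_\ell=\{v\in V\mid\lambda(Rv)=0\} \]
are a right and a left submodule of $V$. Let $G(V,\lambda)$ be the group of matrices
\[
\begin{pmatrix}1&u&x&d\\0&\psi(\alpha)&v&y\\0&0&\chi(\alpha)&w\\0&0&0&1\end{pmatrix}
\qquad
\begin{array}{l}\alpha\in\Z^2,\quad u,w\in R,\quad v\in V,\\ x\in V/K_r,\quad y\in V/K_\ell,\\ d\in V/\ker\lambda=\Z,\end{array}
\]
where $\chi(m,n)=t^m(1+t)^n$ and $\psi(m,n)=t^{4m+2n}(1+t)^{2n-2m}$. Matrix multiplication is well defined: $x$ is only multiplied on the right, $y$ only on the left, and $d$ only by $1$.

The shape of these matrices goes back to Abels \cite{Abels}, and the use of $R$ to Baumslag \cite{Baumslag}. We will hide a counter machine in $\lambda$. Simulating such machines in finitely presented solvable groups is an idea of Kharlampovich \cite{Kh82,Kh89}. Kharlampovich, Myasnikov and Sapir \cite{KMS} obtained residually finite groups from machines which halt on every configuration, and we use such machines too. The difficulty here is to run a machine while keeping membership decidable in \emph{every} finitely generated subgroup.

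\subsection{Subgroup Membership}
For a finitely generated group $G$, we distinguish two properties.
\begin{itemize}[leftmargin=8mm]
\item $G$ has \emph{decidable Subgroup Membership} if each finitely generated $H\le G$ admits an algorithm recognising the words which represent elements of $H$.
\item $G$ has \emph{decidable Uniform Subgroup Membership} if a single algorithm does this for all $H$, with generators of $H$ as part of the input.
\end{itemize}
Whether these differ was still open in 2024 \cite{Shafrir}. Bodart \cite[Theorem 1]{Bodart} separated them using central extensions of $C_2\wr\Z$ by $C_2$, which are due to Genevois and are quotients of a group of P.~Hall \cite{Hall}. None of these extensions is finitely presented. Higman's embedding theorem does not repair this, as it gives no control over the subgroups of the larger group.

\begin{thm}\label{thm:main}
There exists a finitely presented group $G$ with decidable Subgroup Membership and undecidable Uniform Subgroup Membership. Moreover:
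\begin{enumerate}[leftmargin=8mm,label={\normalfont(\alph*)}]
\item $G$ is torsion-free, residually finite, nilpotent-by-$\Z^2$, and solvable of derived length $3$.
\item For a fixed central element $z$, no algorithm decides whether $z\in\la g_1,g_2\ra$ on input $g_1,g_2\in G$.
\end{enumerate}
\end{thm}

To our knowledge this is the first finitely presented example. Part (a) is sharp in three ways: the derived length cannot be $2$, the quotient $\Z^2$ cannot be $\Z$, and ``residually finite'' cannot be ``LERF'' (Remark \ref{rem:sharp}).

In outline, $G(V,\lambda)$ is finitely presented once $V/(K_\ell+K_r)$ is a finitely generated abelian group. The left and right actions of $s$ shift exponents at different speeds, so the relations of this quotient can express the instructions of a counter machine. Finite generation then holds if the machine always halts. On the other hand, the computation only shows in the cyclic subgroup $\la z\ra$, and for a fixed $H$ the intersection $H\cap\la z\ra$ is described by one integer.

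\subsection{Conjugacy geodesics and the Conjugacy Problem}
Let $S$ be a finite symmetric generating set of $G$. Write $\|[g]\|_S$ for the least word length of a conjugate of $g$, and $\ConjGeo(G,S)$ for the language of words $w$ of length $\|[\bar w]\|_S$. Ciobanu, Hermiller, Holt and Rees \cite[\S1]{CHHR} asked what regularity of this language implies for the complexity of the Conjugacy Problem. They record an example of Miller where the problem is undecidable and the language is recursive. Bodart \cite[Theorem 3]{Bodart} gave one where it is context-free. A separate, short construction settles the regular case for finitely generated groups.

\begin{thm}\label{thm:conj}
For every recursively enumerable $K\subseteq\N$, there exists $(G,S)$ such that $\ConjGeo(G,S)$ is regular, the Word Problem is decidable, and the Conjugacy Problem is Turing equivalent to $K$.
\end{thm}

\counterwithin{thm}{section}
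\section{Generalities}

We write $G=G(V,\lambda)$, $A=\Z^2$ and $[g,h]=ghg^{-1}h^{-1}$. The ring $R$ is free over $\Z[s^{\pm1}]$ with basis $1,t$. Hence $D_a$ has the $\Z$-basis
\begin{equation}\label{eq:basis}
t^i\otimes t^js^n\qquad(i,j\in\{0,1\},\ n\in\Z),
\end{equation}
and $V$ is finitely generated both as a left and as a right $R$-module.

Let $\bu(\cdot),\bv(\cdot),\bw(\cdot),\bx(\cdot),\by(\cdot)$ be the elementary matrices in the corresponding positions. They form subgroups $U,V,W,X,Y$. Let $z$ be the elementary matrix with $d=1$. It generates a central subgroup $Z$. We have
\begin{gather}
[U,W]=[U,X]=[V,X]=[V,Y]=[W,Y]=[X,Y]=1,\label{eq:R1}\\
[\bu(u),\bv(v)]=\bx(uv),\qquad[\bv(v),\bw(w)]=\by(vw),\label{eq:R2}\\
[\bx(x),\bw(w)]=z^{\lambda(xw)},\qquad[\bu(u),\by(y)]=z^{\lambda(uy)}.\label{eq:R3}
\end{gather}
Conjugation by diagonal matrices makes $U,V,W,X,Y$ into $\Z A$-modules. To each of them we attach a finite set of vectors, its \emph{directions}. Put
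\begin{align*}
e_1&=(1,0),& e_2&=(0,1),& e_3&=(-1,-1),\\
e'_1&=(4,2),& e'_2&=(-2,2),& e'_3&=(-2,-4).
\end{align*}
In the table, $i,j\in\{1,2,3\}$, and $a$ is such that $D_a$ occurs in $V$.
\[
\begin{array}{c|ccccc}
\text{module}&U&V&W&X&Y\\\hline
\text{action}&u\psi(\alpha)^{-1}&\psi(\alpha)v\chi(\alpha)^{-1}&\chi(\alpha)w&x\chi(\alpha)^{-1}&\psi(\alpha)y\\
\text{directions}&-e'_i&ae'_i-e_j&e_j&-e_j&e'_i
\end{array}
\]

\begin{lemma}\label{lem:directions}
All directions are nonzero, and no $e'_i$ is collinear with an $e_j$. If one direction is a negative multiple of another, then they form a pair $\pm e_j$ or $\pm e'_i$.
\end{lemma}
\begin{proof}
Evaluate the linear forms $\xi_1,\xi_2,\xi_1-\xi_2$. On $e'_1,e'_2,e'_3$ the values have absolute value at least $2$, with signs $(+,+,+)$, $(-,+,-)$, $(-,-,+)$. No two of these patterns are opposite. On each $e_j$ the values lie in $\{0,\pm1\}$, and one of them is $0$. So $ae'_i-e_j$ has the same signs as $e'_i$, but is not collinear with it. The statement follows by comparing sign patterns.
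\end{proof}

\begin{lemma}\label{lem:fg}
Let $M$ be one of the five modules, and $A'\subseteq A$ a submonoid. Suppose that for each direction $e$ of $M$ there is $\alpha\in A'$ with $e\cdot\alpha<0$. Then $M$ is finitely generated over $\Z A'$.
\end{lemma}
\begin{proof}
$M$ is a finite direct sum of finitely generated modules over rings $D\in\{R,D_1,D_2,\ldots\}$, with $A$ acting through a morphism $\rho\colon A\to D^\times$. As $D$ is a finitely generated ring, it suffices to show that it is integral over $\Z[\rho(A')]$. This can be checked modulo each of its finitely many minimal primes $\mathfrak p$. So let $\nu$ be a valuation (of any rank) on the fraction field of $D/\mathfrak p$, with $\nu\ge0$ on $\rho(A')$. We must show that $\nu\ge0$ on $D$.

Suppose $D=R$. The ultrametric inequality gives $(\nu(t),\nu(1+t))=\gamma e_j$ for some $j$ and some $\gamma\ge0$. Then
\[ \nu(\chi(\alpha))=(e_j\cdot\alpha)\gamma,\qquad\nu(\psi(\alpha))=(e'_j\cdot\alpha)\gamma, \]
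and $\nu(s)$ equals $\gamma$ if $j\ne3$, and $-2\gamma$ if $j=3$. If $D=D_a$, the left and right factors give vectors $\gamma'e_i$ and $\gamma e_j$ in the same way, and the relation $s\otimes1=1\otimes s^a$ forces $\gamma'=a\gamma$.

In all cases $\nu(\rho(\alpha))=(e\cdot\alpha)\gamma$ for a direction $e$ of $M$. The hypothesis yields $\gamma=0$, so $\nu$ vanishes on the ring generators of $D$.
\end{proof}

In particular, $M$ is finitely generated over $\Z B$ whenever the subgroup $B\le A$ is not orthogonal to a direction of $M$.

\begin{prop}\label{prop:basic}
$G$ is finitely generated, torsion-free, nilpotent-by-$\Z^2$, and of derived length at most $3$. It is residually finite if, for each $k$, some ideal $J'\subseteq R$ of finite index satisfies $\lambda(VJ')\subseteq2^k\Z$.
\end{prop}
\begin{proof}
$G$ has a normal series with factors $A$, $U\oplus V\oplus W$, $X\oplus Y$ and $Z$. So it is finitely generated by Lemma \ref{lem:fg}. The factors are torsion-free; for $X$ and $Y$ this is because $\lambda$ takes values in $\Z$. The unitriangular matrices form a nilpotent group, $XYZ$ is abelian, and $G/XYZ$ is metabelian.

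Let $J,J'\subseteq R$ be ideals of finite index, and $V'=JV+VJ'$. We obtain a finite quotient of $G$ by reducing $u,\psi(\alpha)$ modulo $J$, reducing $w,\chi(\alpha)$ modulo $J'$, and reducing $v,x,y,d$ modulo the images of $V'$. Given $J'$, we may take for $J$ the left annihilator of the finite bimodule $V/VJ'$, so that $V'=VJ'$.

By Krull's intersection theorem, a nonzero element of a finitely generated $R$-module survives modulo a power of some maximal ideal, and this power has finite index. So our quotients detect each matrix for which one of $\chi(\alpha)-1,v,w,x$ is nonzero. Symmetrically, they detect those with $u\ne0$ or $y\ne0$. The hypothesis takes care of the nontrivial powers of $z$.
\end{proof}

\section{Finite presentation}

\begin{thm}\label{thm:fp}
If the abelian group $V/(K_\ell+K_r)$ is finitely generated, then $G(V,\lambda)$ is finitely presented.
\end{thm}

We use the following result.

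\begin{thm}[Bieri--Strebel \cite{BS80}]\label{thm:BS}
Let $M$ be a finitely generated $\Z A$-module. For $\xi\in\mathbb R^2\setminus\{0\}$, put $A_\xi=\{\alpha\in A\mid\xi\cdot\alpha\ge0\}$. Suppose that, for each $\xi$, the module $M$ is finitely generated over $\Z A_\xi$ or over $\Z A_{-\xi}$. Then $M\rtimes A$ is finitely presented.
\end{thm}

\begin{lemma}\label{lem:pairs}
Let $M$ be one of the five modules, or the direct sum of two of them other than $U\oplus Y$ and $W\oplus X$. Then $M\rtimes A$ is finitely presented.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:directions}, after replacing $\xi$ by $-\xi$ if needed, $\xi$ is not a positive multiple of any direction $e$ of the summands. Then $A_\xi$ meets each half-plane $e\cdot\alpha<0$. Apply Lemma \ref{lem:fg} and Theorem \ref{thm:BS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fp}]
The group $\Gamma_0=(U*V*W*X*Y)\rtimes A$ is an amalgam over $A$ of five finitely presented groups. So it is finitely presented, and it maps onto $G$.

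\emph{Step 1: relations \eqref{eq:R1} and \eqref{eq:R2}.}
For each of the eight pairs $M,M'$ allowed in Lemma \ref{lem:pairs}, the kernel of
\[ (M*M')\rtimes A\longrightarrow(M\oplus M')\rtimes A \]
is normally generated by finitely many commutators $[m,m']$. Impose on $\Gamma_0$ the instances of \eqref{eq:R1} and \eqref{eq:R2} for these commutators. We get a finitely presented group $\Gamma$ mapping onto $G$, in which the five modules embed.

All of \eqref{eq:R1} holds in $\Gamma$. Hence $X$ is normal in the subgroup $\la U,V,X,A\ra$ of $\Gamma$. The chosen commutators for $U,V$ vanish modulo $X$, so $[\bu(u),\bv(v)]\in X$ for all $u,v$. Mapping to $G$ identifies this element as $\bx(uv)$. The same argument applies to $V,W,Y$. So all of \eqref{eq:R2} holds in $\Gamma$.

\emph{Step 2: an identity.} We claim that in $\Gamma$
\begin{equation}\label{eq:HW}
[\bx(uv),\bw(w)]=[\bu(u),\by(vw)].
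\end{equation}
Abbreviate $\bu(u),\bv(v),\bw(w),\bx(uv),\by(vw)$ to $\bu,\bv,\bw,\bx,\by$. By \eqref{eq:R2}, we have $\bu\bv\bu^{-1}=\bx\bv$ and $\bw\bv\bw^{-1}=\by^{-1}\bv$. Conjugating $\bv$ by $\bu\bw=\bw\bu$ in both ways gives
\[ (\bu\by^{-1}\bu^{-1})\,\bx=(\bw\bx\bw^{-1})\,\by^{-1}, \]
that is, $\by^{-1}[\bu,\by]^{-1}\bx=[\bx,\bw]^{-1}\bx\by^{-1}$. As $\by$ commutes with $\bx$ and $\bw$, this proves \eqref{eq:HW}.

\emph{Step 3: the kernel of $\Gamma\to G$.} For $v\in V$, put
\[ \zeta(v)=[\bx(v),\bw(1)]=[\bu(1),\by(v)]\in\Gamma. \]
By \eqref{eq:HW}, we have $[\bx(v),\bw(w)]=\zeta(vw)$ and $[\bu(u),\by(v)]=\zeta(uv)$. We check that $\zeta(v)$ is central.
\begin{itemize}[leftmargin=8mm]
\item By \eqref{eq:R1}, the first expression for $\zeta(v)$ commutes with $U$ and $Y$, and the second with $W$ and $X$.
\item Conjugation by an element of $V$ fixes $\bx(v)$ and multiplies $\bw(1)$ by an element of $Y$. The latter commutes with both, so $\zeta(v)$ is unchanged.
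\item Conjugation by $\alpha\in A$ gives $[\bx(v\chi(\alpha)^{-1}),\bw(\chi(\alpha))]=\zeta(v)$.
\end{itemize}
Centrality implies that $\zeta$ is a morphism. It kills $K_r$ by the first expression and $K_\ell$ by the second. So $\zeta(V)$ is a finitely generated central subgroup.

Modulo $\zeta(V)$, our relations put each element of $\Gamma$ in the form
\[ \bu(u)\bv(v)\bw(w)\bx(x)\by(y)\alpha. \]
Such a product maps into $Z$ only if all its factors are trivial. Hence the kernel of $\Gamma\to G$ lies in $\zeta(V)$, and is finitely generated.
\end{proof}

\section{Membership problems}

\subsection{Fixed subgroups}
The positive half of Theorem \ref{thm:main} needs no special choice of $\lambda$.

\begin{thm}\label{thm:fixed}
If $G(V,\lambda)$ is recursively presented, then it has decidable Subgroup Membership.
\end{thm}

We rely on the metabelian case.

\begin{thm}[Romanovskii \cite{Rom}]\label{thm:Rom}
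Uniform Subgroup Membership is decidable in every finitely generated metabelian group.
\end{thm}

Fix a finitely generated subgroup $H\le G$. Let $\bar H$ be its image in $G/Z$ and $B$ its image in $A$. Put
\[ \Lambda=\Z B,\qquad C=X\oplus Y\le G/Z,\qquad E=\bar H\cap C. \]
Then $E$ is a recursively enumerable $\Lambda$-submodule of $C$, which need not be finitely generated. Our task is to show that it is recursive.

A submodule is \emph{essential} if it meets every nonzero submodule nontrivially. An abelian group is \emph{minimax} if it has a finitely generated subgroup with Artinian quotient. Minimax groups include $\Z[1/N]$ and are closed under subgroups, quotients and extensions. They contain no infinite direct sum of nonzero subgroups, so they have finitely generated essential subgroups.

\begin{lemma}\label{lem:h}
Let $h=t^m(1+t)^n$ with $(m,n)\ne(0,0)$.
\begin{enumerate}[leftmargin=8mm,label={\normalfont(\alph*)}]
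\item $R[(h^2-1)^{-1}]$ is a finitely generated $\Z[h^{\pm1},(h^2-1)^{-1}]$-module.
\item For all $k\ge1$, the additive group of $R/(h^2-1)^kR$ is minimax.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) As in Lemma \ref{lem:fg}, take a valuation $\nu$ on $\Q(t)$ with $\nu(h)=\nu(h^2-1)=0$. We must show that $\nu(t)=\nu(1+t)=0$. If $\nu(t)>0$, then $h=(1+t)^n$. If $\nu(1+t)>0$, then $h=t^m$. If $\nu(t)<0$, then $h=(1+t^{-1})^n$. In each case $h$ has residue $\pm1$, contradicting $\nu(h^2-1)=0$.

(b) For each prime $p$, the element $h^2-1$ is nonzero in the domain $R/pR$. So $R/(h^2-1)^kR$ is torsion-free. It is therefore a finitely generated subring of a finite-dimensional $\Q$-algebra. The regular representation embeds it in a matrix ring over some $\Z[1/N]$.
\end{proof}

\begin{prop}\label{prop:essential}
If $B=\la\beta\ra$ is infinite cyclic, then $C/E$ has a finitely generated essential $\Lambda$-submodule.
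\end{prop}
\begin{proof}
Let $\pi=\beta^2-1\in\Lambda$, and write $M[\pi]$ for the kernel of $\pi$ on a module $M$. The element $\beta$ acts on the finitely generated $R$-modules $X$ and $Y$ by $\chi(\beta)^{-1}$ and $\psi(\beta)$. Since $\chi$ and $\psi$ are injective, Lemma \ref{lem:h} applies to both. Thus $C[\pi]$ is minimax, and the localisation $C_\pi$ is finitely generated over $\Lambda[\pi^{-1}]$. Let $L$ be the kernel of $\bar H\to B$. Note that $[L,L]\le E\le L$.

\emph{Step 1: $[L,L]/\pi[L,L]$ is minimax.}
Take two elements of $L$, with entries $(u,v,w)$ and $(u',v',w')$ just above the diagonal. Their commutator is the image of $(uv',u'v,vw',v'w)$ under
\[ \varphi\colon V^4\to C,\qquad(v_1,v_2,v_3,v_4)\mapsto(v_1-v_2+K_r,\ v_3-v_4+K_\ell). \]
Let $T\le V^4$ be the subgroup generated by all these quadruples, so that $\varphi(T)=[L,L]$.

Let $l$ be left multiplication by $\psi(\beta)$ on $V$, and $r$ right multiplication by $\chi(\beta)$. We can conjugate either of the two elements by a lift of $\beta$ to $\bar H$. Hence $T$ is invariant under the commuting coordinatewise operators
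\[ \sigma=(l^{-1},\ lr^{-1},\ lr^{-1},\ r),\qquad\sigma'=(lr^{-1},\ l^{-1},\ r,\ lr^{-1}) \]
and their inverses. Let $\beta$ act on $V^4$ as $\sigma\sigma'=(r^{-1},r^{-1},l,l)$. Then $\varphi$ is $\Lambda$-linear.

By Lemma \ref{lem:directions}, $\beta$ cannot be orthogonal both to some $e_j$ and to some $e'_i$. So Lemma \ref{lem:fg}, applied to $W$ or $U$, shows that $R$ is a finitely generated module over $\Z[\chi(\beta)^{\pm1}]$ or over $\Z[\psi(\beta)^{\pm1}]$. Either way, $V$ is finitely generated over $\Z[l^{\pm1},r^{\pm1}]$. In each coordinate, $\sigma$ and $\sigma'$ generate the group $\la l,r\ra$. So $V^4$ is finitely generated over the Noetherian ring $\Z[\sigma^{\pm1},\sigma'^{\pm1}]$.

The Artin--Rees lemma gives $k$ with $T\cap\pi^kV^4\subseteq\pi T$. Hence $T/\pi T$ is a subquotient of $V^4/\pi^kV^4$, which is minimax by Lemma \ref{lem:h}(b). Finally, $T/\pi T$ maps onto $[L,L]/\pi[L,L]$.

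\emph{Step 2: $(C/E)[\pi]$ is minimax.}
Since $\bar H$ is finitely generated and $\bar H/L$ is cyclic, $L/[L,L]$ is a finitely generated $\Lambda$-module. So is its submodule $E/[L,L]$. As $\Lambda/\pi\Lambda\simeq\Z^2$ additively, Step 1 shows that $E/\pi E$ is minimax. Now use the exact sequence
\[ C[\pi]\longrightarrow(C/E)[\pi]\longrightarrow E/\pi E, \]
whose second map is $c+E\mapsto\pi c+\pi E$.

\emph{Step 3.} Choose a finitely generated submodule $F\le C/E$ which contains an essential subgroup of $(C/E)[\pi]$ and satisfies $F_\pi=(C/E)_\pi$. Let $0\ne c\in C/E$. If no power of $\pi$ kills $c$, then some $\pi^kc$ is a nonzero element of $F$. Otherwise some $\pi^kc$ is a nonzero element of $(C/E)[\pi]$, and it has a nonzero integer multiple in $F$. So $F$ is essential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Finitely generated $\Lambda$-submodules of $C$ are recursive. Indeed, the submodule generated by $c_1,\ldots,c_n$ is $C\cap\la c_1,\ldots,c_n,B\ra$, and Theorem \ref{thm:Rom} applies to $C\rtimes A$. We deduce that $E$ is recursive, according to the rank of $B$.
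\begin{itemize}[leftmargin=8mm]
\item If $B$ is trivial, then $\bar H$ is finitely generated nilpotent, so $E$ is finitely generated.
\item If $B$ has rank $2$, then $C$ is a Noetherian $\Lambda$-module by Lemma \ref{lem:fg}, so $E$ is finitely generated over $\Lambda$.
\item If $B$ has rank $1$, take a finitely generated submodule $F\le C$ with essential image in $C/E$. Both $F$ and $F\cap E$ are finitely generated, so $F\setminus E$ is recursive. For $c\in C$ we have
\[ c\notin E\iff\exists\mu\in\Lambda,\ \exists f\in F\setminus E,\quad\mu c-f\in E. \]
Hence both $E$ and its complement are recursively enumerable.
\end{itemize}

Write $H\cap Z=\la z^N\ra$, and let $g\in G$ be given. Use Theorem \ref{thm:Rom} in $G/XYZ$ to test whether $g\in H\cdot XYZ$. If so, search for $h\in H$ with $h^{-1}g\in XYZ$, and test whether the image of $h^{-1}g$ in $C$ lies in $E$. If so, search for $h'\in H$ and $n\in\Z$ with $g=h'z^n$, and test whether $n\in N\Z$. The element $g$ lies in $H$ if and only if it passes all three tests.
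\end{proof}

\subsection{Example}
A \emph{counter machine} has finitely many counters with values in $\N$, and finitely many states, including $\start$ and two halting states $\yes$ and $\no$. Each non-halting state carries one instruction about one counter. It is either ``increment and go to $q'$'', or ``if positive, decrement and go to $q'$, otherwise go to $q''$''. Every recursive subset of $\N^2$ is decided by such a machine, started with the input in its first two counters and $0$ in the others \cite{Minsky}. We need a variant of a standard fact (compare \cite{KMS}).

\begin{lemma}\label{lem:machine}
For every recursive $P\subseteq\N^2$ there is a counter machine which halts from every configuration, and which reaches $\yes$ from $\start$ exactly when its first two counters initially form a pair in $P$.
\end{lemma}
\begin{proof}
Let $\mathcal M$ decide $P$. Use two input counters, a budget, a clock, a spare counter for copying, and the counters of $\mathcal M$. The state $\start$ begins a \emph{round}:
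\begin{enumerate}[leftmargin=8mm,label=(\arabic*)]
\item Empty all counters except the inputs and the budget.
\item Increment the budget. Copy it to the clock, and copy the inputs to the first two counters of $\mathcal M$, restoring the originals.
\item Run $\mathcal M$, decrementing the clock before each step. If $\mathcal M$ halts, halt with its answer. If the clock runs out, go to $\start$.
\end{enumerate}
Each loop within a round decrements a counter which it never increments. So every configuration leads to a halting state or to $\start$. From $\start$, the inputs are the same in each round and the budget grows until $\mathcal M$ finishes.
\end{proof}

Apply this to $P=\{(i,j)\mid\text{the $i$-th Turing machine halts within $j$ steps}\}$. Following Minsky, label the counters by the primes $2,3,5,\ldots$, and let an integer $n\ne0$ stand for the tuple of its valuations at these primes. The two kinds of instructions for the counter $p$ become
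\begin{gather*}
(q,n)\mapsto(q',pn),\\
(q,pn)\mapsto(q',n)\quad\text{and}\quad(q,pn+b)\mapsto(q'',pn+b)\quad(0<b<p).
\end{gather*}
These formulas define a run from $(q,n)$ for every $n\in\Z$, and it halts if $n\ne0$. Set $f_q(n)=2^\tau$ if this run reaches $\yes$ after exactly $\tau$ steps, and $f_q(n)=0$ if it never does. Add one more index $*$, with
\[ f_*(9n)=f_\start(n),\qquad f_*(9n\pm3)=3,\qquad f_*(3n\pm1)=0. \]
Let $Q$ consist of the states and $*$. The functions $f_q$ satisfy a finite list of \emph{rules} of the form
\begin{equation}\label{eq:rule}
f_q(an+b)=c\,f_{q'}(a'n+b')\quad\text{for all }n\in\Z,
\end{equation}
with integer coefficients and $a,a'\ge1$. The list consists of:
\begin{itemize}[leftmargin=8mm]
\item one rule with $c=2$ for each of the transitions above;
\item $f_\yes(n)=f_\yes(n+1)$ and $f_\no(n)=0\cdot f_\yes(n)$;
\item the equations defining $f_*$, with a constant $c$ written as $c\,f_\yes(n)$.
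\end{itemize}

Let $V$ have one summand $D_a$ for each pair $(q,a)$, where $q\in Q$ and $a$ ranges over the numbers $a,a'$ in the rules. (These include $1$.) Denote the basis \eqref{eq:basis} of this summand by $v^{ij}_{q,a}(n)$. Define
\[ \lambda\bigl(v^{ij}_{q,a}(n)\bigr)=f_q(n). \]
This map is onto, since $f_\yes=1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take $G=G(V,\lambda)$.

\emph{Finite presentation.} The elements $t^is^n$ with $i\in\{0,1\}$ span $R$, and
\begin{align*}
\bigl(v^{i0}_{q,a}(0)-v^{i0}_{q,1}(0)\bigr)\cdot t^js^n&=v^{ij}_{q,a}(n)-v^{ij}_{q,1}(n),\\
t^is^n\cdot\bigl(v^{0j}_{q,a}(b)-c\,v^{0j}_{q',a'}(b')\bigr)&=v^{ij}_{q,a}(an+b)-c\,v^{ij}_{q',a'}(a'n+b').
\end{align*}
The elements of the first line span a right submodule on which $\lambda$ vanishes, so they lie in $K_r$. Likewise, for each rule \eqref{eq:rule}, those of the second line lie in $K_\ell$. Hence the class $[q,n]^{ij}$ of $v^{ij}_{q,a}(n)$ modulo $K_\ell+K_r$ does not depend on $a$, and for fixed $i,j$ these classes obey all the rules.

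Runs from nonzero integers halt, so $[q,n]^{ij}$ is a multiple of $[\yes,0]^{ij}$ whenever $n\ne0$. Thus the finitely many classes $[q,0]^{ij}$ generate $V/(K_\ell+K_r)$. By Theorems \ref{thm:fp} and \ref{thm:fixed}, $G$ is finitely presented and has decidable Subgroup Membership.

\emph{Residual finiteness.} Let $\Pi$ be the product of the primes labelling the counters. The states visited in the first $k$ steps from $(q,n)$ depend only on $q$ and on $n$ modulo $\Pi^k$. Longer runs give values divisible by $2^k$. So modulo $2^k$, each $f_q$ with $q\in Q$ has period $9\Pi^k$. The finite-index ideal $J'=(2^k,\,s^{9\Pi^k}-1)$ therefore satisfies $\lambda(VJ')\subseteq2^k\Z$, and Proposition \ref{prop:basic} applies.

\emph{Undecidability.} Let $\delta\in G$ be the diagonal matrix with $\alpha=(1,1)$, for which $\chi(\alpha)=s$. Given $i\in\N$, let $k=2^i$ and
\[ g=\delta^{-k}\,\bx\bigl(v^{00}_{*,1}(0)\bigr)\,\delta^k\,\bw(1),\qquad H_i=\la g,\delta^{2k}\ra. \]
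The kernel $N_i$ of $H_i\to A$ is generated by the elements
\[ g_n=\delta^{2kn}g\,\delta^{-2kn}=\bx\bigl(v^{00}_{*,1}(k-2kn)\bigr)\,\bw(s^{2kn})\qquad(n\in\Z). \]
They commute modulo $Z$, and their entries $s^{2kn}$ are linearly independent over $\Z$. So $H_i\cap Z=[N_i,N_i]$. By conjugating with $\delta^{2k}$, we see that this group is generated by the commutators $[g_0,g_n]$, and \eqref{eq:R3} gives
\[ [g_0,g_n]=z^{f_*(k+2kn)-f_*(k-2kn)}. \]
At most one of $k\pm2kn$ is divisible by $3$, so at most one of the two terms is nonzero. Hence $H_i\cap Z$ is generated by the elements $z^{f_*(km)}$ with $m$ odd.

These exponents are $0$, $3$, and the numbers $f_\start(2^im)$ with $m$ odd. If the $i$-th Turing machine never halts, the latter all vanish and $H_i\cap Z=\la z^3\ra$. If it halts, one of them is a power of $2$, and $H_i\cap Z=Z$. Therefore
\[ z\in H_i\iff\text{the $i$-th Turing machine halts.} \]
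This proves (b). By Theorem \ref{thm:Rom}, $G$ is not metabelian, which completes (a).
\end{proof}

\begin{rem}\label{rem:sharp}
Theorem \ref{thm:Rom} excludes examples of derived length $2$. In a finitely presented LERF group, one decides membership uniformly by enumerating products of the generators and finite quotients in parallel. Finally, a finitely presented nilpotent-by-$\Z$ group is an HNN extension of a finitely generated nilpotent group \cite{BS78}, and finite graphs of polycyclic groups have decidable Uniform Subgroup Membership \cite{KWM}.
\end{rem}

\begin{ques}
Does some group of type $F_\infty$, or some linear group, separate Subgroup Membership from Uniform Subgroup Membership?
\end{ques}

\section{Conjugacy geodesics and the Conjugacy Problem}

We prove Theorem \ref{thm:conj}. This section is independent of the previous ones. List effectively the irreducible polynomials $p_0,p_1,\ldots$ of $\F_2[t]$ other than $t$, and put
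\[ M=\F_2[t^{\pm1}][\,p_i^{-1}:i\in K\,]. \]
This is a recursively enumerable subring of the computable field $\F_2(t)$. Our group is $M\rtimes F_2$, where $F_2=\la t,c\ra$ is free and $t$ acts by multiplication.

\subsection{The action}
We choose $c$ so that most conjugacy classes merge. The method is a linear version of the familiar back-and-forth construction of highly transitive actions of free groups.

\begin{lemma}\label{lem:generic}
There is a computable $\F_2$-linear automorphism $c$ of $M$ such that
\begin{enumerate}[leftmargin=8mm,label={\normalfont(\alph*)}]
\item $F_2$ acts transitively on $M\setminus\{0\}$;
\item $(w-1)M=M$ for each $w\in F_2$ not conjugate into $\la t\ra$.
\end{enumerate}
\end{lemma}
\begin{proof}
We build $c$ as an increasing union of isomorphisms $P\to P'$ between finite subspaces, starting from $P=P'=0$. We enumerate the following tasks, and carry out each by an effective finite extension.

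\emph{Put $m$ in the domain and range.} If $m\notin P$, send it to a monomial outside $P'$. Proceed symmetrically for the range.

\emph{Put $m\ne0$ in the orbit of $1$.} Find $k,l$ with $t^km\notin P$ and $t^l\notin P'$, and set $c(t^km)=t^l$.

\emph{Put $m$ in $(w-1)M$.} Condition (b) is invariant under conjugation. So we only treat words
\[ w=t^{k_r}c^{\varepsilon_r}\cdots t^{k_1}c^{\varepsilon_1}\qquad(r\ge1,\ \varepsilon_i=\pm1) \]
in which $k_i=0$ implies $\varepsilon_i=\varepsilon_{i+1}$, with indices modulo $r$. Let $O$ be the finite subspace spanned by $P$, $P'$ and $t^{-k_r}m$. Choose monomials $y_1,\ldots,y_r$ with large and widely spaced exponents, so that the vectors $t^ky_i$ with $|k|\le\max_j|k_j|$ are linearly independent modulo $O$. Put
\[ y'_i=t^{-k_i}y_{i+1}\quad(i<r),\qquad y'_r=t^{-k_r}(y_1+m). \]
We prescribe $c^{\varepsilon_i}(y_i)=y'_i$. This adds one of $y_i,y'_i$ to the domain of $c$ and the other to its range. Modulo $O$, these $2r$ vectors belong to the independent family above, and the only coincidences are $y'_i\equiv y_{i+1}$ when $k_i=0$. In that case $\varepsilon_i=\varepsilon_{i+1}$, so the two vectors are added on different sides. The new vectors on each side are thus independent modulo $O$, and the extension exists. It gives $wy_1=y_1+m$.
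\end{proof}

Let $G=M\rtimes F_2$ and $a=(1_M,1)$. By (a), the symmetric set
\[ S=\{a,\ t^{\pm1},\ (at)^{\pm1},\ c^{\pm1}\} \]
generates $G$. The action is computable, so the Word Problem is decidable. Conjugating $(m,w)$ by $y\in M$ gives $(m+(1-w)y,\,w)$.

\subsection{Language of conjugacy geodesics}
The projection $\eta\colon G\to F_2$ kills $a$ and sends the other letters of $S$ to $\{t^{\pm1},c^{\pm1}\}$.

\begin{prop}
$\ConjGeo(G,S)$ consists of the word $a$ and the words over $S\setminus\{a\}$ whose letterwise image under $\eta$ is cyclically reduced. In particular, it is regular.
\end{prop}
\begin{proof}
By Lemma \ref{lem:generic}(a), all nontrivial elements of $M$ are conjugate to $a$. So it suffices to show that $\|[(m,w)]\|_S$ equals the cyclically reduced length of $w$ when $w\ne1$. Applying $\eta$ gives the lower bound.

For the upper bound, we may assume that $w$ is cyclically reduced. If $w\notin\la t\ra$, then $(m,w)$ is conjugate to $(0,w)$ by Lemma \ref{lem:generic}(b). Otherwise, up to inversion, $w=t^n$ with $n>0$. The image of $\F_2[t]$ in $M/(t^n-1)M$ is a finite subring. It therefore contains the inverses of $t$ and of the $p_i$ with $i\in K$, so it is the whole ring. Hence $(m,t^n)$ is conjugate to an element
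\[ \Bigl(\sum_{i=0}^{n-1}b_it^i,\ t^n\Bigr)=(a^{b_0}t)(a^{b_1}t)\cdots(a^{b_{n-1}}t)\qquad(b_i\in\{0,1\}), \]
which has length at most $n$.
\end{proof}

\subsection{Undecidability}
The next statement completes the proof of Theorem \ref{thm:conj}.

\begin{prop}
The Conjugacy Problem of $G$ is Turing equivalent to $K$.
\end{prop}
\begin{proof}
For $n\ne0$, the centraliser of $t^n$ in $F_2$ is $\la t\ra$. So $(m,t^n)$ and $(m',t^n)$ are conjugate if and only if
\begin{equation}\label{eq:conj}
m'-t^jm\in(t^n-1)M\quad\text{for some }0\le j<|n|.
\end{equation}
Given $i$, compute $n>0$ with $p_i\mid t^n-1$. The polynomial $m=(t^n-1)/p_i$ gives an explicit element $(m,t^n)\in G$. It is conjugate to $(0,t^n)$ if and only if $p_i^{-1}\in M$, that is, $i\in K$.

Conversely, take $(m,w)$ and $(m',w')$. We first check that $w$ and $w'$ are conjugate in $F_2$. If $w=1$, the two elements are conjugate exactly when $m,m'$ are both zero or both nonzero. If $w$ is not conjugate into $\la t\ra$, they are always conjugate. Otherwise we effectively reduce to $w=w'=t^n$. An oracle for $K$ then decides \eqref{eq:conj} by factoring denominators.
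\end{proof}

\begin{rem}
``Regular'' cannot be improved to ``finite'' when $K$ is not recursive. A recursively presented group with finitely many conjugacy classes has decidable Conjugacy Problem, because each class is recursively enumerable.
\end{rem}

This second construction does not provide a finite presentation.

\begin{ques}
Is there a finitely presented group with a regular language of conjugacy geodesics and undecidable Conjugacy Problem?
\end{ques}

\end{document}
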